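\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tb}{tb}

\title{Two halves of a genus-2 surface in the 4-ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, diagram-free proof of the theorem of Hayden, Kim, Miller, Park, and Sundberg that minimal genus Seifert surfaces for a knot need not be isotopic in $B^4$, even topologically. It rests on one formula for self-linking numbers. Together with the adjunction inequality, the same formula also gives their exotic version of the theorem, now in genus one and without Khovanov homology or computer calculations.
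\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1982, Livingston \cite{Liv} asked the following.

\begin{question*}
If a knot bounds two Seifert surfaces of the same genus, must they become isotopic once their interiors are pushed into $B^4$?
\end{question*}

Hayden, Kim, Miller, Park, and Sundberg \cite{HKMPS} showed that the answer is no. We reprove their main theorem in its strong, topological form \cite[Theorems~1.1 and~1.3]{HKMPS}.

\begin{theorem}\label{thm:top}
There is a knot with two minimal genus Seifert surfaces, of genus one, that are not related by any homeomorphism of $B^4$. In particular, these surfaces are not ambiently isotopic in $B^4$, smoothly or topologically.
\end{theorem}

Our surfaces $F_0$ and $F_1$ are the two halves of a closed surface of genus two. The half $F_1$ contains a curve $c$ with any prescribed knot type and self-linking number $n$. The half $F_0$ is whatever remains, and we never need to draw it or find its Seifert matrix. Its homology classes are those that have zero intersection with the curves on $F_1$, and this alone shows that their self-linking numbers are
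\[
n(3y+2z)^2+yz, \qquad y,z\in\Z .
\]
When $n=-1$, the values $\pm1$ do not occur. Since the double branched cover of $B^4$ remembers self-linking numbers up to sign, Theorem~\ref{thm:top} follows.

The integer $3y+2z$ counts how often a class runs along $c$. So when $n=0$, a nonzero class on $F_0$ can match the self-linking number of $c$ only by running along $c$ at least twice. If $c$ is sufficiently knotted, this costs genus in the branched cover, and we obtain exotic pairs.

\begin{theorem}\label{thm:exotic}
There are infinitely many distinct pairs of minimal genus Seifert surfaces, all of genus one, such that the surfaces in each pair are topologically isotopic rel.\ boundary in $B^4$ but are not related by any diffeomorphism of $B^4$.
\end{theorem}

This sharpens \cite[Theorem~1.2]{HKMPS}, whose examples have genus three. The proof there uses Whitehead doubling, a band sum, Khovanov cobordism maps, and computer verification of the Seifert genus and the symmetry group. None of these is needed here. As in \cite{HKMPS}, the topological isotopy comes from a theorem of Conway and Powell \cite{CP}. We do not address the other results of \cite{HKMPS}, on links and on Whitehead doubles.

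\subsection*{Organization}
Section~\ref{sec:constructions} reviews earlier work, builds the surfaces, and derives the formula above. Section~\ref{sec:branched} proves Theorem~\ref{thm:top} in \S\ref{subsec:top} and Theorem~\ref{thm:exotic} in \S\ref{subsec:exotic}.

\subsection*{Conventions}
Homology has integer coefficients. A Seifert surface regarded as lying in $B^4$ has had its interior pushed in. Homeomorphisms and diffeomorphisms may move the boundary and may reverse orientation. For an oriented surface $F\subset S^3$ and $\gamma\in H_1(F)$, the \emph{self-linking number} is $q(\gamma)=\lk(\gamma,\gamma^+)$, where $\gamma^\pm$ are the two normal push-offs. It also equals $\lk(\gamma,\gamma^-)$, so it does not depend on the orientation of $F$.

\section{Constructions}\label{sec:constructions}

\subsection{Earlier constructions}\label{subsec:history}
Lyon \cite{Lyo} found Seifert surfaces that are distinct in $S^3$ by cutting a torus into two annuli and adding the same band to each. The basic pair in \cite{HKMPS} is of this kind. It is distinguished topologically by reading two Seifert matrices from a diagram and comparing the intersection forms of the double branched covers. Feh\'er \cite{Feh} extended this to a four-parameter family with an arbitrarily knotted band, and noted that the members with trivial Alexander polynomial are topologically isotopic. Aka, Feller, Miller, and Wieser \cite{AFMW} viewed such pairs as complementary planes in the homology of a genus-2 surface, and used Gauss composition to determine which pairs of Seifert forms occur.

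Our surfaces are also of Lyon's kind. In Theorem~\ref{thm:top}, the obstruction is the one used in \cite{HKMPS} and the use of complementary planes follows \cite{AFMW}; our contribution is to reduce the verification to a few intersection numbers and one inequality. In Theorem~\ref{thm:exotic}, we borrow two techniques. Stein structures on branched covers were used to distinguish surfaces by Hayden \cite{Hay}, and the choice of Legendrian stabilizations to force genus bounds appears in work of Akbulut and Yasui \cite{AY}. We have not found genus-one exotic pairs of Seifert surfaces in the literature.

\subsection{Cutting a genus-2 surface in half}\label{subsec:cut}
Let $T\subset S^3$ be the standard torus, with its standard curves $\lambda$ and $\mu$, so that $\lambda\cdot\mu=1$ and $q(y\lambda+z\mu)=yz$. Let $d\subset T$ be a simple closed curve in the class $2\lambda-3\mu$; it is a left-handed trefoil.

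Fix a knot $J$ and an integer $n$. Choose a small ball $Z$, centered on $d$ and disjoint from $\lambda\cup\mu$. Inside $Z$, attach a thin tube to $T$ that forms a bridge over $d$, with one foot on each side, and tie $J$ into the tube as a local knot. The result is a closed surface $S$ of genus two.

Let $c\subset S\cap Z$ be a simple closed curve that runs once along the tube and returns under the bridge, crossing $d$ once. It has the knot type of $J$. Orient it so that $c\cdot d=1$. Each turn of $c$ around the tube changes $q(c)$ by $\pm1$, so we may arrange that $q(c)=n$. Now set
\[
F_1=\text{a regular neighborhood of $c\cup d$ in $S$},\qquad F_0=\overline{S\setminus F_1}.
\]
Since $c$ and $d$ cross once, $F_1$ is a once-punctured torus, and hence so is $F_0$. After reversing the orientation of $F_0$, they are genus-1 Seifert surfaces for the same oriented knot $K$.

\begin{lemma}\label{lem:formula}
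The group $H_1(F_0)\subset H_1(S)$ consists of the classes $\gamma=xc+y\lambda+z\mu$ with $x=3y+2z$. For such a class,
\[
q(\gamma)=n(3y+2z)^2+yz.
\]
\end{lemma}

\begin{proof}
The splitting $H_1(S)=H_1(F_0)\oplus H_1(F_1)$ is orthogonal for the intersection pairing, so $H_1(F_0)$ consists of the classes $\gamma$ with $\gamma\cdot c=\gamma\cdot d=0$. Write $\gamma=we+xc+y\lambda+z\mu$, where $e$ is a meridian of the tube. Then $\gamma\cdot c=\pm w$, and when $w=0$ we have $\gamma\cdot d=x-3y-2z$. This proves the first claim. Since $c$ lies inside the ball $Z$ and $\lambda\cup\mu$ lies outside it, they do not link, and so $q(\gamma)=q(xc)+q(y\lambda+z\mu)=nx^2+yz$.
\end{proof}

\section{Obstructions from branched covers}\label{sec:branched}

\subsection{Preliminaries}\label{subsec:prelim}
For a Seifert surface $F$ of a knot, let $X(F)$ be the double cover of $B^4$ branched along $F$. Because $H_1(B^4\setminus F)\cong\Z$, the complement of $F$ has only one connected double cover. Therefore the homeomorphism (resp.\ diffeomorphism) type of the pair $(B^4,F)$ determines that of $X(F)$. The next lemma is classical \cite{Kau,AK}; we include its proof.

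\begin{lemma}\label{lem:cover}
There is an isomorphism $H_1(F)\to H_2(X(F))$, $\gamma\mapsto\hat\gamma$, with $\hat\gamma\cdot\hat\gamma=2q(\gamma)$.
\end{lemma}

\begin{proof}
Cutting $B^4$ along the trace of the isotopy that pushes $F$ inward leaves a 4-ball, in whose boundary the two sides of the cut form a bicollar $F\times[-1,1]$. Hence $X(F)$ consists of two copies of $B^4$, glued along this bicollar by $(p,s)\mapsto(p,-s)$. The Mayer--Vietoris sequence gives the isomorphism, with $\hat\gamma$ obtained by capping off $\gamma$ in each ball. A second representative of $\hat\gamma$ caps off $\gamma^+$ in one ball and $\gamma^-$ in the other. Thus $\hat\gamma\cdot\hat\gamma=\lk(\gamma,\gamma^+)+\lk(\gamma,\gamma^-)=2q(\gamma)$.
\end{proof}

\subsection{A topological counterexample}\label{subsec:top}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Take $n=-1$ and any knot $J$. By Lemma~\ref{lem:formula}, every nonzero $\gamma\in H_1(F_0)$ satisfies
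\[
-q(\gamma)=(3y+2z)^2-yz\ \ge\ 2 .
\]
Indeed, if $yz\ge0$, the middle expression is $9y^2+11yz+4z^2\ge4$; if $yz=-1$, it equals $2$; and if $yz\le-2$, the bound is clear.

By Lemma~\ref{lem:cover}, $X(F_0)$ has no class of square $\pm2$, whereas $X(F_1)$ has the class $\hat c$ of square $-2$. So no homeomorphism of $B^4$ carries $F_0$ to $F_1$. Finally, $q$ is definite on $H_1(F_0)$, so $K$ has nonzero signature and is not the unknot. Hence both surfaces have minimal genus.
\end{proof}

\begin{remark}
In the basis $(y,z)=(2,-3)$, $(1,-1)$, the form $q$ on $H_1(F_0)$ becomes $-(6u^2+5uv+2v^2)$. This is the form computed from a diagram in the proof of \cite[Theorem~4.1]{HKMPS}.
\end{remark}

\subsection{Exotic minimal genus examples}\label{subsec:exotic}
From now on $n=0$, and $J$ is the positive torus knot $T_{2,2m+1}$, which has genus $m\ge1$. We use three published results.

\begin{enumerate}
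\item[(A)] \cite[Theorem~1.9]{CP} If a knot has Alexander polynomial $1$, then any two of its Seifert surfaces of equal genus are topologically ambiently isotopic rel.\ boundary in $B^4$.

\item[(B)] \cite{Eli,Gom} Attach 2-handles to $B^4$ along an oriented Legendrian link, with framing $\tb-1$ on each component. The result has a Stein structure whose first Chern class evaluates on each handle as the rotation number of its attaching circle.

\item[(C)] \cite{AM,LM} Let $G$ be a closed, connected, oriented surface of genus $g$, smoothly embedded in a compact Stein surface, with $[G]\neq0$ and $[G]\cdot[G]=0$. Then $|\langle c_1,[G]\rangle|\le 2g-2$.
\end{enumerate}

We also use these standard facts about Legendrian knots \cite{Etn}. The left-handed trefoil has a representative with $\tb=-6$, and $T_{2,2m+1}$ has one with $\tb=2m-1$. Connected sum satisfies $\tb(L\#L')=\tb(L)+\tb(L')+1$. A stabilization lowers $\tb$ by $1$ and changes the rotation number by our choice of $\pm1$.

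Let $g_i(m)$ be the least genus of a smoothly embedded, closed, connected, oriented surface in $X(F_i)$ that represents a nonzero class of square zero. Such classes exist by Lemmas~\ref{lem:formula} and~\ref{lem:cover}, and $g_i(m)$ is a diffeomorphism invariant of $X(F_i)$.

\begin{proposition}\label{prop:genus}
There is a constant $C$ such that $g_1(m)\le 2m$ and $g_0(m)>4m-C$ for all $m\geq 1$.
\end{proposition}

\begin{proof}
The class $\hat c\in H_2(X(F_1))$ is nonzero and has square zero. Capping off $c$ with a pushed-in genus-$m$ Seifert surface in each of the two balls shows that $g_1(m)\le2m$.

For the second bound, we describe $X(F_0)$ by handles, as in \cite[\S2]{AK}. The surface $F_0$ is the union of an annulus in $T$, whose core $a$ is parallel to $d$, and a band running along the tube. So it is a disk with two bands. Their core curves are $a$ and a curve $b$ that runs once along the tube. In the coordinates of Lemma~\ref{lem:formula}, $a$ has $x=0$, and we orient $b$ so that it has $x=1$. We choose $b$ to be the same outside $Z$ for all $J$. Its coordinates $y,z$, and hence $q(b)$, are then independent of $J$.

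In the proof of Lemma~\ref{lem:cover}, gluing the two balls along the thickened disk yields a 4-ball. Gluing along each thickened band then amounts to attaching a 2-handle along the union of the two copies of that band's core. Thus $X(F_0)$ is $B^4$ with two 2-handles, which represent $\hat a$ and $\hat b$ and have framings $2q(a)=-12$ and $f=2q(b)$. Let $L_a\cup L_b$ be the attaching link when the tube is unknotted; here $L_a$ is the connected sum of two left-handed trefoils. Tying the (invertible) knot $J$ into the tube ties two local copies of $J$ into $L_b$, and changes nothing else.

Once and for all, choose a Legendrian representative of $L_a\cup L_b$ with $\tb(L_a)=-6-6+1=-11$. To do so, first put $L_a$ in this position and then take any Legendrian approximation of $L_b$. Set $C=f+1-\tb(L_b)$ and $k=4m-C$. We may assume $k\ge0$, since otherwise there is nothing to prove. Summing $L_b$ with two Legendrian copies of $J$ raises its $\tb$ by $4m$, and $k$ stabilizations then bring it to $f+1$. Take these stabilizations all positive or all negative. By (B), we get two Stein structures on $X(F_0)$ whose Chern classes agree on $\hat a$ and differ by $2k$ on $\hat b$.

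Now let $\hat\gamma$ be a nonzero class of square zero. By Lemma~\ref{lem:formula}, exactly one of $y,z$ vanishes, so
\[
|x|=|3y+2z|\ge2 .
\]
Since $\hat\gamma$ is $x\hat b$ plus a multiple of $\hat a$, the values of the two Chern classes on $\hat\gamma$ differ by $2k|x|\ge4k$. One of these values therefore has absolute value at least $2k$. By (C), a surface of genus $g$ representing $\hat\gamma$ has $2g-2\ge2k$, so $g>k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exotic}]
By Lemma~\ref{lem:formula}, $q=yz$ on $H_1(F_0)$. So in these coordinates a Seifert matrix $V$ of $F_0$ has zero diagonal, and its off-diagonal entries have sum $1$ and difference $\pm1$. Thus $\det(V-tV^T)=t$, and $K$ has Alexander polynomial $1$. By (A), $F_0$ and $F_1$ are topologically isotopic rel.\ boundary.

When $2m\ge C$, Proposition~\ref{prop:genus} gives $g_0(m)>g_1(m)$, so no diffeomorphism of $B^4$ carries $F_0$ to $F_1$. It follows that $K$ is not the unknot, because connected Seifert surfaces of equal genus for the unknot are smoothly isotopic in $B^4$ \cite{Liv}. Hence both surfaces have minimal genus. Finally, $g_0(m)\to\infty$ as $m\to\infty$, so infinitely many of these pairs are distinct, even up to diffeomorphism of $B^4$.
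\end{proof}

\end{document}
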